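# K-theory of inverse semigroup C\*-algebras beyond the Hausdorff case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li computed $K_*(C^*_\lambda(S))$ when the inverse semigroup $S$ has an idempotent pure partial homomorphism to a group satisfying the Baum–Connes conjecture with coefficients. We replace idempotent purity by nuclearity of the C\*-algebra of the kernel. In particular, the formula holds whenever $C^*_\lambda(S)$ is nuclear, even if the universal groupoid is not Hausdorff. We also prove the UCT for the C\*-algebras of all second countable amenable ample groupoids, Hausdorff or not.

## 1. Introduction

Inverse semigroups are countable and have a zero, which acts as zero in all representations. For such an $S$, let $E$ be its set of idempotents, $S^\times=S\setminus\{0\}$, and $S_e=\{s:s^*s=ss^*=e\}$.

Groupoids are second countable and étale, with locally compact Hausdorff unit space and range and source maps $\mathbf r,\mathbf d$. They need not be Hausdorff. The universal groupoid $\mathcal G(S)$ is the groupoid of germs of the action of $S$ on the space $\widehat E$ of proper filters. Its full and reduced C\*-algebras are $C^*(S)$ and $C^*_\lambda(S)$ [Pa].

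We study the formula
$$K_*(C^*_\lambda(S))\cong\bigoplus_{[e]\in S\backslash E^\times}K_*(C^*_\lambda(S_e)).\tag{1}$$

### Previous results

Building on [CEL, No], Li [Li, Theorem 1.1] proved (1) when there is a partial homomorphism $\sigma:S^\times\to G$ such that $\sigma^{-1}(1)=E^\times$ and $G$ satisfies the Baum–Connes conjecture with coefficients. The first condition, called *idempotent purity*, forces $\mathcal G(S)$ to be Hausdorff.

Miller [Mi] treated Hausdorff universal groupoids satisfying the Baum–Connes conjecture, under a torsion-freeness assumption. The most general result I know is due to Li and Miller [LM]: (1) holds if $\mathcal G(S)$ is Hausdorff and both $\mathcal G(S)$ and all $S_e$ satisfy the Baum–Connes conjecture. By Tu's theorem [Tu], this covers Hausdorff groupoids that are amenable or have the Haagerup property. Li and Miller point out that the formula is also desirable in the non-Hausdorff setting, where it is known for some examples but no suitable Baum–Connes theory is available.

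### New results

**Theorem A.** *Let $\sigma:S^\times\to G$ be a partial homomorphism to a countable group, and put $N=\sigma^{-1}(1)\cup\{0\}$. Suppose that $C^*_\lambda(N)$ is nuclear. Then the inclusions $S_e\subseteq S$ induce homomorphisms $i_e:C^*_\lambda(S_e)\to C^*_\lambda(S)$, and:*

1. *if $G$ satisfies the Baum–Connes conjecture with coefficients, then $\sum_{[e]}i_e$ induces an isomorphism (1);*
2. *if $G$ satisfies the strong Baum–Connes conjecture, then $\sum_{[e]}i_e$ is a KK-equivalence.*

Li's theorem is the case $N=E$. Taking $G$ trivial gives the following.

**Corollary.** *If $C^*_\lambda(S)$ is nuclear, then it is KK-equivalent to $\bigoplus_{[e]}C^*_\lambda(S_e)$.*

For full C\*-algebras a weaker hypothesis suffices. Say that a groupoid $\mathcal G$ has **property (H)** if there are positive definite Borel functions $\varphi_j:\mathcal G\to\mathbb R$, equal to $1$ on units and converging to $1$ uniformly on compact sets, such that for each $j$
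$$n_j:=\sup_x\#\{\mathbf d(\gamma):\mathbf r(\gamma)=x,\ \varphi_j(\gamma)>1/4\}<\infty .$$
Amenable groupoids have (H), as do Hausdorff ample groupoids with the Haagerup property (§2.1).

**Theorem B.** *If $\mathcal G(S)$ has (H) and its isotropy groups are a-T-menable, then the inclusions $S_e\subseteq S$ induce an E-theory equivalence between $\bigoplus_{[e]}C^*(S_e)$ and $C^*(S)$. In particular, they induce an isomorphism in K-theory.*

**Theorem C.** *If $\mathcal G$ is an amenable ample groupoid, not necessarily Hausdorff, then $C^*(\mathcal G)$ satisfies the UCT.*

The Hausdorff case of Theorem C is due to Tu. Example 6.2 shows that Theorem B fails for reduced C\*-algebras, and that nuclearity cannot be dropped from Theorem A. Our results do not subsume the conditional theorem of [LM] for Hausdorff groupoids that satisfy Baum–Connes for other reasons.

### Method

Section 3 shows that, under (H), the vanishing of an equivariant homology theory can be tested on single orbits. It adapts the Bott–Dirac method of [HKT, HK, Tu]. Without Hausdorffness, the available Hilbert bundles are only Borel. We make them continuous over a larger space, which retracts asymptotically onto the original one, by a convexity argument in the spirit of [Re]. A finiteness condition on orbits then replaces properness.

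Section 4 resolves $S$ by inverse semigroups to which Li's theorem applies, using a variant of McAlister's covers [Mc]. The error of this resolution is a homology theory, and it vanishes by Section 3.

## 2. Preliminaries

### 2.1. Results used

A *homology theory* on separable C\*-algebras is a sequence of functors $k_n$, $n\in\mathbb Z$, to abelian groups that

- are homotopy invariant,
- have natural long exact sequences for all extensions,
- preserve countable inductive limits, and
- invert inclusions of full corners $pAp\subseteq A$, where $p\in M(A)$.

Such theories factor through the triangulated category $\mathsf E$ of E-theory. If $A$ is nuclear, then $\mathsf E(A,-)=KK(A,-)$ [Bl, §25].

**(F1)** A homomorphism of separable C\*-algebras is an E-equivalence if and only if every homology theory inverts it [BD].

**(F2)** A groupoid $\mathcal G$ is amenable if and only if $C^*_r(\mathcal G)$ is nuclear, and then $C^*(\mathcal G)=C^*_r(\mathcal G)$ [BGHL, §6; Re].

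**(F3)** A countable a-T-menable group $\Lambda$ satisfies the strong Baum–Connes conjecture. Thus the algebras induced from finite subgroups generate $KK^\Lambda$ as a localising subcategory. Consequently $B\rtimes\Lambda\to B\rtimes_r\Lambda$ is a KK-equivalence, and $B\rtimes\Lambda$ satisfies the UCT if $B$ is of type I [HK; MN, §§8–9].

**(F4)** (Going-down.) Let $\phi$ be a homomorphism of separable $G$-algebras such that $\phi\rtimes H$ is a KK-equivalence for every finite $H\le G$. If $G$ satisfies Baum–Connes with coefficients, then $\phi\rtimes_rG$ is a K-theory isomorphism. If $G$ satisfies the strong conjecture, it is a KK-equivalence [CEO; MN; Li, §2.4].

**(F5)** Suppose $T$ has an idempotent pure partial homomorphism to $\Gamma$. Then $\mathcal G(T)$ is the transformation groupoid of a partial action of $\Gamma$. If $\Gamma$ satisfies the strong Baum–Connes conjecture, then $\sum i_e$ is a KK-equivalence from $\bigoplus_{[e]}C^*_\lambda(T_e)$ to $C^*_\lambda(T)$ [Li, §§2.2, 3.5].

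**(F6)** For a partial action of $\Gamma$ on $A$ there is a $\Gamma$-algebra $B$, which is a closed sum of ideals Morita equivalent to $A$, with Morita equivalences $A\rtimes\Gamma\sim B\rtimes\Gamma$ and $A\rtimes_r\Gamma\sim B\rtimes_r\Gamma$. These are compatible with the quotient maps [Ab; Ex2, §28].

We now check the claims about (H). Amenability provides Borel functions $m_j\ge0$, each supported in a compact set. Their sums over the fibres $\mathcal G^x$ are at most $1$ and tend to $1$, and $\sum_\eta|m_j(\gamma^{-1}\eta)-m_j(\eta)|\to0$. Both limits are uniform on compact sets. Add the missing mass at the units, and put
$$\varphi_j(\gamma)=\sum_{\eta\in\mathcal G^{\mathbf r(\gamma)}}m_j(\eta)^{1/2}m_j(\gamma^{-1}\eta)^{1/2}.$$
Each $\varphi_j$ is supported in finitely many bisections, so (H) holds. Each isotropy group $\mathcal G^x_x$ is amenable, since it acts freely on $\mathcal G^x$ with almost invariant probability measures.

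For a Hausdorff ample groupoid with a locally proper conditionally negative definite function $\psi$, exhaust the unit space by compact open sets $K_j$. Let $\varphi_j$ be $\exp(-\psi/j)$ on $\mathcal G|_{K_j}$, $1$ on the remaining units, and $0$ elsewhere. This again gives (H).

### 2.2. $S$-algebras

From here to the end of Section 4, $S$ is a monoid, $X\subseteq\widehat E$ is closed and invariant, and $\mathcal G=\mathcal G(S)|_X$. The space $X$ is compact, metrisable and totally disconnected. We regard $e\in E$ as a projection in $C(X)$. For a function $f$ on $X$, put $s(f)(x)=f(s^*x)$ if $ss^*\in x$, and $s(f)(x)=0$ otherwise.

An *$S$-algebra* is a C\*-algebra $A$ with a unital homomorphism $C(X)\to ZM(A)$ and a monoid homomorphism $S\to\operatorname{End}(A)$, such that each idempotent $e$ acts as multiplication by $e$. Then $s(fa)=s(f)s(a)$, and $s$ maps $s^*sA$ isomorphically onto $ss^*A$. Ideals and subquotients of $S$-algebras are always assumed invariant.

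The full crossed product $A\rtimes S$ [Si] is universal for pairs consisting of a nondegenerate representation $\pi$ of $A$ and a representation $v$ of $S$ with $v_s\pi(a)v_s^*=\pi(s(a))$ and $v_e=\pi(e)$. As for groups, this functor preserves extensions, homotopies, inductive limits and invariant full corners. We have $C(X)\rtimes S=C^*(\mathcal G)$ [Pa, Ex1].

An *equivariant homology theory* is defined on separable $S$-algebras by the four axioms above, with equivariant maps and invariant projections.

Put $\mathfrak AB=C_b([1,\infty),B)/C_0([1,\infty),B)$. If $A$ and $B$ are separable, an equivariant homomorphism $\alpha:A\to\mathfrak AB$ induces a map $\alpha_*:h_*(A)\to h_*(B)$ in every equivariant homology theory. Indeed, the projection from $\{(a,f):\alpha(a)=[f]\}$ onto $A$ has contractible kernel, so $h_*$ inverts it. Compose its inverse with evaluation of $f$ at $1$. This construction extends the usual one for homomorphisms and respects composition with homomorphisms on either side. It is therefore homotopy invariant.

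For $x\in X$ put
$$A[x]=\{a\in A:fa=f(x)a\text{ for all }f\in C(X)\}.$$
These subalgebras are mutually orthogonal. An element $s$ maps $A[x]$ onto $A[sx]$ if $s^*s\in x$, and to zero otherwise. Call $A$ **atomic** if $A=\bigoplus_xA[x]$.

## 3. Localisation to orbits

**Theorem 3.1.** *Suppose $\mathcal G$ has (H). If an equivariant homology theory $h$ vanishes on all separable atomic $S$-algebras, then $h_*(C(X))=0$.*

Fix such an $h$ throughout this section.

### 3.1. A substitute for properness

Call a separable $S$-algebra *null* if $h$ vanishes on all its subquotients. By exactness, extensions of null algebras are null, and hence so are finite sums of null ideals. By continuity and separability, so are arbitrary closed sums of null ideals.

**Lemma 3.2.** *Let $b$ be a positive central element of a separable $S$-algebra $A$. Suppose there is $m$ such that*
$$\prod_{i=0}^m s_i(1_{V_i}b)=0\tag{2}$$
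*for all $s_0,\dots,s_m\in S$ and all pairwise disjoint clopen sets $V_0,\dots,V_m\subseteq X$. Then the invariant ideal generated by $b$ is null.*

*Proof.* For clopen $V$, let $I_V$ be the closed span of the sets $s(1_Vb)A$, $s\in S$. Then $I_{V\cup V'}=I_V+I_{V'}$. Let $A_l$ be the closed sum of the ideals $I_{V_1}\cap\dots\cap I_{V_l}$ over all pairwise disjoint $V_1,\dots,V_l$. By (2),
$$I_X=A_1\supseteq A_2\supseteq\dots\supseteq A_{m+1}=0 .$$
It therefore suffices to prove $h_*(C)=0$ when $C$ is a subquotient of the image of one such intersection $I_{V_1}\cap\dots\cap I_{V_l}$ in $A/A_{l+1}$.

The algebra $A$ acts on $C$ by multipliers. For clopen $V\subseteq V_1$ put $C_V=\overline{I_VC}$. Then $C_{V_1}=C$. For disjoint $V,V'\subseteq V_1$ we have $C_V\cap C_{V'}=0$, since $I_VI_{V'}I_{V_2}\cdots I_{V_l}\subseteq A_{l+1}$. Thus every clopen partition of $V_1$ decomposes $C$ as an equivariant direct sum.

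For $x\in V_1$ consider
$$C^x=C\Big/\overline{\textstyle\bigcup_{V\not\ni x}C_V}=\varinjlim_{W\ni x}C_W .$$
If $x\notin V\subseteq V_1$, then $1_Vb$ annihilates $C^x$. So $1_{V_1}b\,C^x\subseteq C^x[x]$. The $S$-translates of this set span a dense subspace of $C^x$. Hence $C^x$ is atomic, and $h_*(C^x)=0$.

Let $z\in h_*(C)$. By continuity, each $x\in V_1$ has a clopen neighbourhood $W$ such that the component of $z$ in $h_*(C_W)$ vanishes. Refining a finite subcover to a partition gives $z=0$. ∎

### 3.2. From Borel to continuous Hilbert bundles

**Lemma 3.3.** *Let $R\supseteq C(X)$ be a separable invariant C\*-algebra of bounded Borel functions on $X$. There is an equivariant unital positive map $\Psi:R\to\mathfrak AC(X)$.*

*Proof.* Fix finitely many pairs $(s_i,f_i)\in S\times R$. As $\psi$ ranges over unital positive maps $R\to C(X)$, the tuples
$$\big(\psi(s_i(f_i))-s_i(\psi(f_i))\big)_i$$
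form a convex subset of $\bigoplus_iC(X)$. We claim that $0$ lies in its norm closure.

By Hahn–Banach, it suffices to make the pairing with any given tuple of complex measures $(\mu_i)$ arbitrarily small. Define a finite measure by $\nu(f)=\sum_i|\mu_i|(f+s_i(f))$. It is enough to make $\|\psi(f)-f\|_{L^1(\nu)}$ small for the finitely many functions $f=f_i$ and $f=s_i(f_i)$.

Choose a finite Borel partition $(W_l)$ of $X$ on whose members these functions are nearly constant, and choose $x_l\in W_l$. By regularity, there is a clopen partition $(W_l')$ with $\sum_l\nu(W_l\triangle W'_l)$ as small as we like. Then $\psi(f)=\sum_lf(x_l)1_{W'_l}$ proves the claim.

By separability and countability, there is a sequence of unital positive maps $\psi_n$ with $\|\psi_n(s(f))-s(\psi_n(f))\|\to0$ for all $s$ and $f$. Linear interpolation gives $\Psi$. ∎

**Proposition 3.4.** *There is a separable unital commutative $S$-algebra $Q=C(P)$ such that $h_*(C(X))\to h_*(Q)$ is injective and the following holds. The Hilbert $Q$-module $\mathcal H=C(P,\ell^2)$ carries an $S$-action with*
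$$s(\eta q)=(s\eta)s(q),\qquad\langle s\eta,s\eta'\rangle=s(\langle\eta,\eta'\rangle),\qquad e\eta=\eta e\quad(e\in E),\tag{3}$$
*and contains a continuous path $(w_\tau)_{\tau\ge1}$ such that:*

**(a)** *$\|sw_\tau-w_\tau ss^*\|\to0$ as $\tau\to\infty$, for every $s\in S$.*

**(b)** *For each $\tau$ there is $m$ with the following property. Let $V_1,\dots,V_m\subseteq X$ be pairwise disjoint clopen sets, and let $s_1,\dots,s_m\in S$. If all the projections $s_i(1_{V_i})$ equal $1$ at $p\in P$, then $\|w_\tau(p)-(s_iw_\tau)(p)\|\ge3$ for some $i$.*

*Proof.* If $ss^*\in x$, let $s^x$ be the germ of $s$ with range $x$. Define
$$\kappa_j(s,t)(x)=\varphi_j\big((s^x)^{-1}t^x\big)$$
when $ss^*,tt^*\in x$, and $\kappa_j(s,t)(x)=0$ otherwise. This is a positive definite kernel on $S$ with values in the bounded real Borel functions on $X$. It satisfies
$$\kappa_j(s,s)=ss^*,\qquad u(\kappa_j(s,t))=\kappa_j(us,ut),\qquad\lim_j\|\kappa_j(1,s)-ss^*\|=0 .$$
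For pairwise disjoint clopen sets $V_1,\dots,V_m$ we also have
$$\sum_{i=1}^ms_i(1_{V_i})\,\kappa_j(1,s_i)\le n_j+m/4,\tag{4}$$
because the germs that contribute at a given point have distinct sources.

Let $R$ be generated by $C(X)$ and all $\kappa_j(s,t)$, and take $\Psi$ from Lemma 3.3. It is completely positive because $R$ is commutative. It is $C(X)$-linear by equivariance under $E$. Put $Q=C^*(\Psi(R))\subseteq\mathfrak AC(X)$. The composite $C(X)\to Q\to\mathfrak AC(X)$ is the constant embedding, so $h_*(C(X))\to h_*(Q)$ is injective.

Let $\mathcal H_j$ be the Hilbert $Q$-module generated by symbols $\delta_s$ with $\langle\delta_s,\delta_t\rangle=\Psi(\kappa_j(s,t))$. The formula $u(\delta_sq)=\delta_{us}u(q)$ defines an action satisfying (3). For the last identity in (3), note that $\delta_{es}e=\delta_se$, since all four inner products of these two vectors equal $\Psi(\kappa_j(es,es))$.

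Put $\mathcal H=\ell^2(Q)\oplus\bigoplus_j\mathcal H_j$, with the coordinatewise action on $\ell^2(Q)$. Kasparov's stabilisation theorem identifies the underlying module with $C(P,\ell^2)$. Let $\xi_j=\delta_1\in\mathcal H_j$, and set
$$\xi_{j+r}=\sqrt{1-r}\,\xi_j+\sqrt r\,\xi_{j+1}\quad(0\le r\le1),\qquad w_\tau=3\xi_\tau .$$
Each $\xi_\tau$ is a field of unit vectors. For $j\le\tau\le j+1$, the function $\langle\xi_\tau,s\xi_\tau\rangle$ is a convex combination of $\Psi(\kappa_j(1,s))$ and $\Psi(\kappa_{j+1}(1,s))$. This gives (a).

For (b), take $m=4\max(n_j,n_{j+1})$. Applying $\Psi$ to (4) gives $\sum_i\langle\xi_\tau,s_i\xi_\tau\rangle(p)\le m/2$. Some term is at most $1/2$, so the corresponding unit vectors are at distance at least $1$. ∎

By (3), the action on $\mathcal H$ has the form
$$(s\eta)(p)=U_s(p)\,\eta(s^*p)$$
on the clopen support of $ss^*$ in $P$, and $s\eta$ vanishes elsewhere. The $U_s(p)$ are unitaries on $\ell^2$ depending strongly continuously on $p$. Where defined, $U_{st}(p)=U_s(p)U_t(s^*p)$ and $U_e(p)=1$.

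### 3.3. Operators on Fock space

Let $\mathcal F=\operatorname{Sym}(\ell^2)\otimes\bigwedge(\ell^2)$, and let $\omega$ be the grading operator given by exterior degree. Write $a_j$ and $c_j$ for the bosonic and fermionic annihilation operators, and $\mathcal F^{\rm alg}$ for the span of the occupation number basis. For $w\in\ell^2$ put $c(w)=\sum_j(w_jc_j^*+\bar w_jc_j)$, so that $c(w)^2=\|w\|^2$. A unitary $U$ on $\ell^2$ induces a unitary $\widehat U$ on $\mathcal F$ with $\widehat Uc(w)\widehat U^*=c(Uw)$.

The $n$-particle space $\mathcal F_n$ is the $n$-th graded symmetric power of $\ell^2\oplus\ell^2$, with the second summand odd. For a bounded self-adjoint $M$ on $\ell^2$, let $D(M)$ act on $\mathcal F_n$ as the sum of the $n$ copies of $\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$, one in each factor. These copies anticommute. Hence, on $\mathcal F_n$,
$$\|D(M)\|\le\sqrt n\,\|M\|,\qquad|D(M)|\ge\sqrt n\,\delta\quad\text{if }M\ge\delta>0 .\tag{5}$$
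Also, $D(M)$ is real linear in $M$, and $\widehat UD(M)\widehat U^*=D(UMU^*)$.

Each $U_s$, extended by zero, is a multiplier of $C(P,\mathcal K(\ell^2))$. Take a quasicentral approximate unit in the convex hull of the standard finite rank projections. This gives diagonal finite rank operators $0\le u_j\le1$ such that $u_j$ fixes the first $j$ basis vectors and
$$C_s:=\sum_j\sup_p\|[u_j,U_s(p)]\|<\infty\qquad\text{for all }s\in S .$$
For $t\ge1$ define the diagonal operator
$$M_t=t^{-1}+t^{-2}\sum_j(1-u_j).$$
Its eigenvalues $\lambda_j=\lambda_j(t)$ are finite, are at least $1/t$, and tend to infinity. On $\mathcal F^{\rm alg}$ put
$$D_t=D(M_t)=\sum_j\lambda_j(c_j^*a_j+a_j^*c_j),\qquad\text{so that}\qquad D_t^2=\sum_j\lambda_j^2(a_j^*a_j+c_j^*c_j).$$
Thus $D_t$ is essentially self-adjoint, and its closure has compact resolvent. Its kernel is spanned by the vacuum vector, and $|D_t|\ge1/t$ on the orthogonal complement.

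For $w\in\ell^2$ and a real variable $y$, put
$$D_{t,w}=y\omega+D_t-c(w).$$
Since $D_{t,w}^2\ge y^2$, every $f\in C_0(\mathbb R)$ gives an element $f(D_{t,w})\in C_0(\mathbb R,\mathcal K(\mathcal F))$.

**Lemma 3.5.** *Let $f,g\in C_0(\mathbb R)$, with $g$ even. All limits below are as $t\to\infty$.*

1. *$f(D_{t,w})$ is continuous in $t$. It is uniformly continuous in $w$, uniformly in $t$.*
2. *For each $s$, $\|\widehat{U_s(p)}f(D_{t,w})\widehat{U_s(p)}{}^*-f(D_{t,U_s(p)w})\|\to0$, uniformly in $p$ and in bounded $w$. For $w=0$ this also holds with $D_t$ replaced by $r^{-1}D_t$, uniformly in $r>0$.*
3. *$\|[g(D_{t,w}),f(D_{t,w'})]\|\to0$, uniformly for $w,w'$ in compact sets.*
4. *If $g$ is supported in $[-1,1]$, then $\|g(D_{t,w})g(D_{t,w'})\|\to0$, uniformly for $w,w'$ in compact sets with $\|w-w'\|\ge3$.*

*Proof.* In 1–3 it suffices to take $f(x)=(x+i)^{-1}$ and $g(x)=(1+x^2)^{-1}$. For self-adjoint $Y,Y'$ and bounded self-adjoint $c$, the resolvent identity gives
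$$f(Y-c)-f(Y'-c)=\big(1+f(Y-c)c\big)\big(f(Y)-f(Y')\big)\big(1+cf(Y'-c)\big).$$
This reduces statement 2, and continuity in $t$, to the case $w=0$.

*Statement 1.* We have $\|f(D_{t,w})-f(D_{t,w'})\|\le\|w-w'\|$. Also $\|(D_t-D_{t'})\eta\|\le\delta\|D_t\eta\|$, where $\delta=\sup_j|1-\lambda_j(t')/\lambda_j(t)|$. Hence $\|f(D_{t,0})-f(D_{t',0})\|\le\delta$, and $\delta\to0$ as $t'\to t$.

*Statement 2.* Let $U=U_s(p)$ and $M=t^{-1}+t^{-2}\sum_{j\le l}(1-u_j)$. Then $M$ is bounded, $M\ge1/t$, and $\|UMU^*-M\|\le C_s/t^2$. Put $Y=y\omega+r^{-1}D(M)$. By (5), on $\mathcal F_n$ we have
$$\|\widehat UY\widehat U^*-Y\|\le\frac{\sqrt n\,C_s}{rt^2},\qquad|Y|\ge\frac{\sqrt n}{rt}.$$
The resolvent identity gives $\|\widehat Uf(Y)\widehat U^*-f(Y)\|\le C_s/t$ on every $\mathcal F_n$, and hence on $\mathcal F$. As $l\to\infty$, $D(M)$ converges to $D_t$ on the common core $\mathcal F^{\rm alg}$. The resolvents therefore converge strongly, and the bound persists.

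*Statement 3.* First let $v,w$ be finitely supported. On $\mathcal F^{\rm alg}$,
$$D_{t,w}^2=y^2+\sum_j(\lambda_ja_j-w_j)^*(\lambda_ja_j-w_j)+\sum_j\lambda_j^2c_j^*c_j .$$
This differs from $D_t^2$ by a constant and a finite linear combination of the $a_j$ and $a_j^*$. By the Kato–Rellich theorem, $\mathcal F^{\rm alg}$ is a core for it. The commutator
$$[D_{t,w}^2,c(v)]=\sum_j\lambda_j^2(v_jc_j^*-\bar v_jc_j)$$
has norm $\|M_t^2v\|$. Therefore $\|[g(D_{t,w}),c(v)]\|\le\|M_t^2v\|\to0$. By approximation, for every even $g\in C_0(\mathbb R)$,
$$\|[g(D_{t,w}),c(v)]\|\to0\quad\text{uniformly for }w\in\ell^2\text{ and }v\text{ in compact sets.}\tag{6}$$
Since $D_{t,w'}=D_{t,w}+c(w-w')$, for our particular $f$ and $g$ we have
$$[f(D_{t,w'}),g(D_{t,w})]=f(D_{t,w'})\,[g(D_{t,w}),c(w-w')]\,f(D_{t,w'}).$$
Statement 3 follows from (6).

*Statement 4.* Put $z=g(D_{t,w})g(D_{t,w'})$, $v=w-w'$ and $\chi(x)=\max(-1,\min(1,x))$. Then
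$$g(D_{t,w})\,c(v)\,g(D_{t,w'})=z\chi(D_{t,w'})-\chi(D_{t,w})z .$$
Hence
$$3\|z\|\le\|c(v)z\|\le2\|z\|+\|g\|\,\|[c(v),g(D_{t,w})]\|,$$
and (6) applies. ∎

### 3.4. Proof of Theorem 3.1

Let $B=C_0(\mathbb R\times P,\mathcal K(\mathcal F))$. This is an $S$-algebra, with action implemented by the unitaries $\widehat{U_s(p)}$. For $w\in\mathcal H$ define a homomorphism
$$\beta_w:C_0(\mathbb R)\otimes Q\to\mathfrak AB,\qquad\beta_w(f\otimes q)=\big[\,t\mapsto\big(p\mapsto q(p)f(D_{t,w(p)})\big)\big].$$
By Lemma 3.5(2),
$$s(\beta_w(f\otimes q))=\beta_{sw}(f\otimes s(q)).\tag{7}$$
The ranges of all $\beta_w$ therefore generate an $S$-subalgebra $\mathcal A\subseteq\mathfrak AB$. It is separable by Lemma 3.5(1), and $\beta_0$ is equivariant.

**Step 1: $\beta_0:C_0(\mathbb R)\otimes Q\to\mathcal A$ is injective on $h_*$.**

Let $p_0$ be the vacuum projection. As $r\downarrow0$, the function $f(y\omega+r^{-1}D_t)$ tends to $f(y)p_0$, uniformly in $y$ and in bounded $t$. For $r>0$ it is jointly continuous in $(r,t)$, by the proof of Lemma 3.5(1). By Lemma 3.5(2), these functions define an equivariant homomorphism
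$$C_0(\mathbb R)\otimes Q\to\mathfrak A\big(C([0,1],B)\big).$$
It is a homotopy from $\beta_0$, viewed as a map to $\mathfrak AB$, to the inclusion of the invariant full corner $p_0Bp_0$. So the composite $h_*(C_0(\mathbb R)\otimes Q)\to h_*(\mathcal A)\to h_*(B)$ is an isomorphism.

**Step 2: a null ideal of $\mathcal A$.**

Let $g(x)=\max(0,1-x^2)$ and $b_\tau=\beta_{w_\tau}(g\otimes1)$. By Lemma 3.5(3), $b_\tau$ is central in $\mathcal A$. Take $m$ from Proposition 3.4(b), and pairwise disjoint clopen sets $V_0,\dots,V_m$. By (7), the product $b_\tau\prod_{i=1}^ms_i(1_{V_i}b_\tau)$ is represented by
$$\Big(\prod_{i=1}^m s_i(1_{V_i})(p)\Big)\,g(D_{t,w_\tau(p)})\prod_{i=1}^m g(D_{t,(s_iw_\tau)(p)}).$$
All vectors occurring here lie in one compact set. Wherever the scalar factor is nonzero, some $(s_iw_\tau)(p)$ is at distance at least $3$ from $w_\tau(p)$. By Lemma 3.5(3) and (4), the expression tends to zero uniformly in $p$. So the product vanishes for all $s_1,\dots,s_m$.

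Consequently $s_0^*$ annihilates $\prod_{i=0}^ms_i(1_{V_i}b_\tau)$. This element lies in $s_0s_0^*\mathcal A$, where $s_0^*$ is injective. Thus $b_\tau$ satisfies (2). By Lemma 3.2, the invariant ideal $\mathcal J$ generated by all the $b_\tau$ is a closed sum of null ideals. Hence $h_*(\mathcal J)=0$.

**Step 3: $\beta_0$ is zero on $h_*$.**

The inclusion $C_0(-1,1)\subseteq C_0(\mathbb R)$ is a homotopy equivalence, so we may restrict $\beta_0$ to $C_0(-1,1)\otimes Q$. Consider
$$C_0(-1,1)\otimes Q\to\mathfrak A\big(C([0,1],\mathcal A)\big),\qquad z\mapsto\big[\,\tau\mapsto(r\mapsto\beta_{rw_\tau}(z))\big].$$
This homomorphism is well defined and equivariant by (7), Lemma 3.5(1) and Proposition 3.4(a). At $r=0$ it is $\beta_0$. At $r=1$ it takes values in $\mathfrak A\mathcal J$, since $g$ generates $C_0(-1,1)$ as an ideal. So $(\beta_0)_*$ factors through $h_*(\mathcal J)=0$.

Steps 1 and 3 give $h_*(C_0(\mathbb R)\otimes Q)=0$, and hence $h_*(Q)=0$. By Proposition 3.4, $h_*(C(X))=0$. ∎

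## 4. A resolution of $S$

### 4.1. The covers $T_I$

Let $\Gamma$ be the free product of the free group on the set $S^\times$ and of all finite subgroups of all the groups $S_e$, $e\neq0$. It is a countable increasing union of virtually free groups. Hence $\Gamma$ and its finite powers are a-T-menable.

Define $\theta:\Gamma\to S$ by evaluating reduced words in $S$. Here the inverse of a free generator $s$ is evaluated as $s^*$, and $\theta(1)=1$. Each step in reducing a word either leaves its value in $S$ unchanged or deletes an idempotent factor. Therefore
$$\theta(g^{-1})=\theta(g)^*,\qquad\theta(g)\theta(g')\le\theta(gg').$$

For a finite set $I\subseteq\{1,2,\dots\}$ put
$$T_I=\{(s,(g_i)_{i\in I})\in S^\times\times\Gamma^I:s\le\theta(g_i)\text{ for all }i\}\cup\{0\}.$$
Multiply coordinatewise, with product $0$ when the first coordinate is $0$. Then $T_I$ is an inverse monoid with semilattice $E$, and $T_\emptyset=S$. Forgetting coordinates gives homomorphisms $T_I\to T_{I'}$ for $I'\subseteq I$.

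If $I\ne\emptyset$, the projection $T_I^\times\to\Gamma^I$ is an idempotent pure partial homomorphism, because $s\le\theta(1)=1$ forces $s\in E$.

**Lemma 4.1.** *Let $x\in X$ and $\Lambda=\mathcal G^x_x$. There is a surjection $\widetilde\Lambda\to\Lambda$ that splits over every finite subgroup, such that the isotropy group of $\mathcal G(T_I)$ at $x$ is the $I$-fold fibre power $\Lambda_I$ of $\widetilde\Lambda$ over $\Lambda$. This identification is natural in $I$.*

*Proof.* Let $\widetilde\Lambda$ consist of those $g\in\Gamma$ for which $\theta(g)$ is defined at $x$ and fixes $x$. It is a subgroup, and $g\mapsto[\theta(g),x]$ is a homomorphism onto $\Lambda$.

Two elements of $T_I$ have the same germ at $x$ exactly when their first coordinates have the same germ and their other coordinates agree. Moreover, finitely many elements $\theta(g_i)$ with the same germ at $x$ have a common lower bound with that germ. This identifies the isotropy group with $\Lambda_I$.

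Let $H\le\Lambda$ be finite. Choose representatives $s_\gamma\in S$ for $\gamma\in H$, with $s_1=1$. Choose $e_0\in x$ such that $e_0\le s_\gamma^*s_\gamma$ and $s_\gamma s_{\gamma'}e_0=s_{\gamma\gamma'}e_0$ for all $\gamma,\gamma'\in H$. Put $e=\prod_\gamma s_\gamma^*e_0s_\gamma$, which belongs to $x$.

Represent $S$ faithfully by partial bijections. The domain of $e$ consists of the points that every $s_\gamma$ maps into the domain of $e_0$. By the choice of $e_0$, the $s_\gamma$ preserve this set and define an action of $H$ on it. So $\gamma\mapsto s_\gamma e$ is a homomorphism $H\to S_e$. Its image is one of the free factors of $\Gamma$, and this gives the splitting. ∎

### 4.2. The error of the resolution

A *diagram* $F$ assigns a separable C\*-algebra $F(I)$ to every finite $I\subseteq\{1,2,\dots\}$, with compatible maps $F(I)\to F(I')$ for $I'\subseteq I$. Put $F_0=F$. For $I$ disjoint from $\{1,\dots,n\}$, define inductively the mapping cone
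$$F_n(I)=\operatorname{Cone}\big(F_{n-1}(I\cup\{n\})\to F_{n-1}(I)\big).$$
Writing $\Sigma$ for suspension, we have extensions
$$0\to\Sigma F_{n-1}(I)\to F_n(I)\to F_{n-1}(I\cup\{n\})\to0.\tag{8}$$
For a homology theory $k$, define
$$\bar k_*(F)=\varinjlim_nk_{*-n}(F_n(\emptyset)),$$
with connecting maps given by the suspension isomorphism and the inclusion in (8). We use three properties.

**(D1)** The functor $\bar k$ is homotopy invariant, has long exact sequences, preserves countable inductive limits, and inverts maps of diagrams that are $k$-isomorphisms for every $I$. Indeed, each $F\mapsto k_*(F_n(\emptyset))$ has these properties, and the connecting maps commute with boundary maps up to sign.

**(D2)** If $k_*(F(I))=0$ for all $I\neq\emptyset$, then $\bar k_*(F)\cong k_*(F(\emptyset))$. Indeed, (8) gives $k_*(F_n(I))=0$ for $I\ne\emptyset$ by induction, so all connecting maps are isomorphisms.

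**(D3)** Suppose that for each $n$ the maps $F(I\cup\{n\})\to F(I)$, for $I\subseteq\{1,\dots,n-1\}$, have homomorphic sections natural in $I$. Then $\bar k_*(F)=0$. Indeed, $F_{n-1}(\{n\})\to F_{n-1}(\emptyset)$ then splits, so every connecting map is zero.

An $S$-algebra is a $T_I$-algebra through $T_I\to S$. By (D1),
$$h^k_*(A):=\bar k_*(I\mapsto A\rtimes T_I)$$
is an equivariant homology theory.

**Proposition 4.2.** *Suppose the isotropy groups of $\mathcal G$ are a-T-menable. Then $h^k$ vanishes on separable atomic algebras. If $\mathcal G$ also has (H), then $h^k_*(C(X))=0$.*

*Proof.* Let $A$ be atomic. In a covariant representation of $(A,T_I)$, the Hilbert space is the direct sum of the essential subspaces of the $A[x]$. The restriction of $v_t$ to the summand at $x$ depends only on the germ of $t$ at $x$. Conversely, a covariant representation of the germs defines the operators $v_t$. Thus $A\rtimes T_I$ is the crossed product of the family $(A[x])$ by the groupoid of germs with the discrete topology.

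Choose one point in each orbit. By Lemma 4.1, $A\rtimes T_I$ contains the direct sum of the corresponding algebras $A[x]\rtimes\Lambda_I$ as a full corner, naturally in $I$. It therefore suffices to prove that
$$B\mapsto\bar k_*(I\mapsto B\rtimes\Lambda_I)$$
vanishes on separable $\Lambda$-algebras, for each isotropy group $\Lambda$.

This functor is homotopy invariant, exact and equivariantly stable, and it preserves countable direct sums. It factors through $KK^\Lambda$ [Th], and the objects on which it vanishes form a localising subcategory. By (F3), we may assume that $B=\operatorname{Ind}_H^\Lambda B'$ with $H$ finite.

Let $H_I$ be the preimage of $H$ in $\Lambda_I$. Then $B'\rtimes H_I$ is a full corner of $B\rtimes\Lambda_I$, naturally in $I$. The splitting over $H$ gives natural sections $H_I\to H_{I\cup\{n\}}$, so (D3) applies.

The last assertion follows from Theorem 3.1. ∎

## 5. Proofs of the main theorems

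For any inverse semigroup $S$, the set $S^\times$ is a discrete groupoid, in which $st$ is defined when $s^*s=tt^*$. Let $\mathcal D(S)$ and $\mathcal D_\lambda(S)$ be its full and reduced C\*-algebras, with generators $[s]$. Using matrix units $\varepsilon_{e,f}$, define
$$\Phi_S:\mathcal D(S)\to\mathcal K(\ell^2E^\times)\otimes C^*(S),\qquad[s]\mapsto\varepsilon_{ss^*,s^*s}\otimes s .$$
The algebra $\bigoplus_{[e]}C^*(S_e)$ is a full corner of $\mathcal D(S)$. On the summand $C^*(S_e)$, the map $\Phi_S$ is $\varepsilon_{e,e}$ tensored with the canonical map. So Theorem B says that $\Phi_S$ is an E-equivalence.

### Proof of Theorem B

Adjoining an identity to $S$ adds a summand $\mathbb C$ to $\mathcal D(S)$, unitises $C^*(S)$, and adds a fixed unit with trivial isotropy to $\mathcal G(S)$. This preserves the hypotheses and does not affect the conclusion. So assume $S$ is a monoid, and take $X=\widehat E$.

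Let $T=T_I$ with $I\ne\emptyset$. By (F5), (F6) and (F3), the quotient map $C^*(T)\to C^*_\lambda(T)$ is a KK-equivalence. The same holds for the groups $T_e$, which embed in $\Gamma^I$. Li's theorem (F5) now shows that $\Phi_{T_I}$ is a KK-equivalence.

The maps $\Phi_{T_I}$ are natural in $I$. Let $F(I)$ be their mapping cones, and let $k$ be any homology theory. By (D2), $k_*(F(\emptyset))\cong\bar k_*(F)$.

The $S$-algebra $c_0(E^\times)$ is atomic, with one copy of $\mathbb C$ at each principal filter. The germs of $T_I$ at the principal filter of $e$ correspond to the elements $t$ with $t^*t=e$. Hence, naturally in $I$,
$$\mathcal D(T_I)=c_0(E^\times)\rtimes T_I,\qquad C^*(T_I)=C(X)\rtimes T_I .$$
By Proposition 4.2, $\bar k$ vanishes on both diagrams. By (D1), $\bar k_*(F)=0$. Thus every homology theory inverts $\Phi_S$, and (F1) finishes the proof. ∎

### Proof of Theorem A

We use a semigroup version of the smash product in [Li]. For a finite subgroup $H\le G$ put
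$$S^H=\{(g,s,g')\in G\times S^\times\times G:g\sigma(s)g'^{-1}\in H\}\cup\{0\}.$$
The product is $(g,s,g')(g',t,g'')=(g,st,g'')$ if $st\neq0$, and all other products are zero. Write $\widetilde S=S^{\{1\}}$. The group $G$ acts on $\widetilde S$ by left translation in both outer coordinates. The assignment $((g,s,g'),u)\mapsto(g,s,u^{-1}g')$ gives identifications
$$C^*(\widetilde S)\rtimes H=C^*(S^H),\qquad\mathcal D(\widetilde S)\rtimes H=\mathcal D(S^H).$$

*Nuclearity.* By (F2), $C^*(N)$ is nuclear. For each $g\in G$, the elements $(g,s,g)$ span a corner of $C^*(\widetilde S)$ that is a quotient of $C^*(N)$. These corners generate $C^*(\widetilde S)$ as an ideal. Nuclearity passes to quotients, Morita equivalent algebras and closed sums of ideals, so $C^*(\widetilde S)$ is nuclear. Hence every $C^*(S^H)$ is nuclear.

By (F2), $\mathcal G(S^H)$ is amenable. So are its isotropy groups, which include the maximal subgroups of $S^H$. Thus $C^*(S^H)$ and $\mathcal D(S^H)$ are nuclear and equal their reduced versions. By Theorem B, $\Phi_{S^H}$ is an E-equivalence, and hence a KK-equivalence.

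*Going down.* Define
$$\Phi':\mathcal D(\widetilde S)\to\mathcal K(\ell^2E^\times)\otimes C^*(\widetilde S),\qquad[g,s,g']\mapsto\varepsilon_{ss^*,s^*s}\otimes(g,s,g').$$
This homomorphism is $G$-equivariant for the trivial action on the compact operators. The map $\Phi'\rtimes H$ is given by the same formula on $S^H$. On the algebra of each maximal subgroup, it is the canonical map tensored with a rank one projection. So it has the same KK-class as $\Phi_{S^H}$, up to stabilisation. By (F4), $\Phi'\rtimes_rG$ is a K-theory isomorphism in case 1 and a KK-equivalence in case 2.

*Identifying the crossed products.* Identify $\widetilde S^\times$ with $G\times S^\times$ by dropping the last coordinate. The regular representation of $\widetilde S$ becomes $(g,s,g')\mapsto\varepsilon_{g,g'}\otimes\lambda_s$. The unitaries $\lambda_u\otimes1$, $u\in G$, implement the $G$-action. Products of these two kinds of operators span $\mathcal K(\ell^2G)\otimes C^*_\lambda(S)$.

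Let $\Pi_l$ project onto the span of the basis vectors $(g,s)$ with $g\sigma(s)=l$. These projections commute with $C^*_\lambda(\widetilde S)$, and $G$ permutes them by translation. Hence $a\mapsto\sum_l\Pi_la\Pi_l$ is a faithful conditional expectation that sends $\sum_ua_u(\lambda_u\otimes1)$ to $a_1$. This characterises the reduced crossed product, so
$$C^*(\widetilde S)\rtimes_rG=\mathcal K(\ell^2G)\otimes C^*_\lambda(S).$$
The same argument for the regular representation of the discrete groupoid gives
$$\mathcal D(\widetilde S)\rtimes_rG=\mathcal K(\ell^2G)\otimes\mathcal D_\lambda(S).$$
Under these identifications, $\Phi'\rtimes_rG$ sends $\varepsilon_{g,g'}\otimes[s]$ to $\varepsilon_{ss^*,s^*s}\otimes\varepsilon_{g,g'}\otimes\lambda_s$. Restricting it to the full corner $\varepsilon_{1,1}\otimes\bigoplus_{[e]}C^*_\lambda(S_e)$ shows that the maps $i_e$ exist and proves both assertions. ∎

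### Proof of Theorem C

Adding a unit at infinity unitises $C^*(\mathcal G)$, so we may assume that $X=\mathcal G^{(0)}$ is compact. Let $S$ be the countable inverse monoid of compact open bisections. Then $X$ is a closed invariant subset of $\widehat E$, and $\mathcal G=\mathcal G(S)|_X$ [Ex1].

Put $F(I)=C(X)\rtimes T_I$. For $I\ne\emptyset$ this is a partial crossed product of $C(X)$ by $\Gamma^I$. By (F6), it is Morita equivalent to a crossed product of a type I algebra by $\Gamma^I$. By (F3) it satisfies the UCT, so it is KK-equivalent to a commutative algebra.

Let $Z$ be the homotopy colimit in $\mathsf E$ of the sequence $\Sigma^{-n}F_n(\emptyset)$. For every homology theory $k$, Proposition 4.2 gives $k_*(Z)=\bar k_*(F)=0$. So $Z\cong0$ by (F1).

Let $B$ be separable with $K_*(B)=0$. Then $\mathsf E_*(F(I),B)=0$ for $I\ne\emptyset$. As in (D2), all maps in the sequence induce isomorphisms on $\mathsf E_*(-,B)$. Nuclearity and the Milnor sequence now give
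$$KK_*(C^*(\mathcal G),B)=\mathsf E_*(F(\emptyset),B)\cong\mathsf E_*(Z,B)=0 .$$
Vanishing for all such $B$ is equivalent to the UCT [Bl, Theorem 23.10.5]. ∎

## 6. Examples

**Example 6.1 (new cases).** Let a countable group $\Lambda$ act on a set. Let $E$ be a countable invariant family of subsets that contains $\emptyset$ and is closed under intersections. Let $S$ consist of the restrictions $g|_e$, for $g\in\Lambda$ and $e\in E$.

Suppose that an amenable normal subgroup $\Lambda_0$ contains the pointwise stabiliser $\operatorname{Fix}(e)$ of every nonempty $e\in E$. Suppose also that $\Lambda/\Lambda_0$ satisfies Baum–Connes with coefficients. The kernel $N$ of the partial homomorphism $g|_e\mapsto g\Lambda_0$ has nuclear C\*-algebra, since $C^*(N)$ is a quotient of $C^*(E)\rtimes\Lambda_0$. Theorem A gives
$$K_*(C^*_\lambda(S))\cong\bigoplus_{[e]\in\Lambda\backslash E^\times}K_*\big(C^*_\lambda(\operatorname{Stab}(e)/\operatorname{Fix}(e))\big).$$
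In particular, this holds for every action of an amenable group and every such $E$. If $E$ consists of all clopen subsets of a Cantor set, then $\mathcal G(S)$ is non-Hausdorff as soon as the fixed point set of some element has noncompact interior.

**Example 6.2 (sharpness).** This example is modelled on the group bundles of [HLS]. Let $\Lambda=\mathbb F_2\times\mathbb Z$ and
$$S=\Lambda\sqcup\bigsqcup_{n\ge1}\mathbb Z/n\sqcup\{0\}.$$
Distinct cyclic groups multiply to zero, and $\Lambda$ multiplies $\mathbb Z/n$ through $\Lambda\to\mathbb Z\to\mathbb Z/n$. All orbits of $\mathcal G(S)$ are points, so (H) holds with $\varphi_j=1$. The isotropy groups are a-T-menable, so Theorem B applies.

The Markov operator of $\mathbb F_2$ has norm less than $1$ on $\ell^2\Lambda$ and is the identity on every $\ell^2(\mathbb Z/n)$. Hence $C^*_\lambda(S)=C^*_\lambda(\Lambda)\oplus B$, where $B$ is a split extension of $C(\mathbb T)$ by $\bigoplus_nC^*(\mathbb Z/n)$. Therefore
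$$K_1(C^*_\lambda(S))\cong\mathbb Z^4,\qquad\text{whereas}\qquad\bigoplus_{[e]}K_1(C^*_\lambda(S_e))\cong\mathbb Z^3 .$$
So (1) fails for this semigroup.
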